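\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\title[Entropies of intermediate factors]{A short proof of the ubiquity of entropies of intermediate factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics, amenable group, topological entropy, irredundant set}
\subjclass[2020]{Primary: 37B10; Secondary: 37B40}

\begin{document}

\begin{abstract}
McGoff and Pavlov proved that, for a factor map $\pi : X \to Y$ between subshifts over a countably infinite amenable group, the intermediate subshifts have entropies dense in $[h(Y),h(X)]$. They also proved that between zero-dimensional systems every value in this interval is attained. We give a short, elementary proof of both results. The main observation is that the occurrences of any one pattern on a large ball form a subshift of small entropy, so that $X$ can be rebuilt from $Y$ in small steps by revealing one pattern at a time. The argument needs no markers, quasitilings, conditional entropy, or analysis of periodic patterns.
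\end{abstract}

\maketitle

\section{Introduction}\label{Sect:Intro}

Which numbers occur as the topological entropies of the factors of a given dynamical system? The study of this question goes back to Shub and Weiss \cite{SW}. Here a \textit{$G$-system} $(X,T)$ is an action $T$ of a countably infinite amenable group $G$ by homeomorphisms of a non-empty compact metrizable space $X$, and $h(X)$ is its topological entropy. A \textit{factor map} is a continuous equivariant surjection. A system $Z$ is an \textit{intermediate factor} of a factor map $\pi : X \to Y$ if $\pi$ is a composition of factor maps $X \to Z \to Y$. In that case $h(Y) \leq h(Z) \leq h(X)$.

For $G = \mathbb{Z}$, Lindenstrauss \cite{Lin95} showed that intermediate factors attain every entropy in $[h(Y),h(X)]$ when $X$ is finite-dimensional, and that this can fail in infinite dimension; see also \cite{Lin99}. If all three systems are required to be subshifts, then only countably many entropies are available, and the natural goal is density. Hong, Jung, and Lee \cite{HJL} proved density for sofic $\mathbb{Z}$-subshifts. McGoff and Pavlov \cite{MP} then treated all subshifts over all amenable groups.

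The purpose of this note is to give a simpler proof of the three theorems of \cite{MP}, which we now state.

\begin{thm}\label{Thm:Absolute}
For every $G$-subshift $X$, the entropies of the subshift factors of $X$ form a dense subset of $[0,h(X)]$.
\end{thm}

This is the case where $Y$ is a point in the following relative statement.

\begin{thm}\label{Thm:Relative}
For every factor map $\pi : X \to Y$ between $G$-subshifts, the entropies of the intermediate factors of $\pi$ that are subshifts form a dense subset of $[h(Y),h(X)]$.
\end{thm}

Among zero-dimensional systems, where we allow infinite entropy, no value is missed.

\begin{thm}\label{Thm:ZeroDim}
For every factor map $\pi : X \to Y$ between zero-dimensional $G$-systems and every $r \in [h(Y),h(X)]$, some zero-dimensional intermediate factor of $\pi$ has entropy $r$.
\end{thm}

The assumption that $G$ is infinite is implicit in \cite{MP}. It is necessary, since a subshift over a finite group is a finite set.

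The proof in \cite{MP}, which is the only earlier one known to us in this generality, descends from $X$ by erasing symbols near the visits to a marker set. It combines a generalization of Krieger's Marker Lemma, two families of Ornstein--Weiss quasitiles \cite{OW}, a count of patterns with many periods, and a Bowen-type inequality for conditional entropy. We instead ascend from $Y$, joining to it at each step the subshift that records where one pattern occurs. By subadditivity, it is enough to know that this subshift has small entropy.

That strategy comes from Shub and Weiss \cite{SW} and Lindenstrauss \cite{Lin95,Lin99}, who construct factors of small entropy that separate points; see \cite[Section 5]{GLT} for $\mathbb{Z}^k$-actions with the small boundary property. Joinings with $Y$ and inverse limits are also used in \cite{MP}. The obstacle to the strategy is periodicity: however large a pattern is, it may occur with high density. Our contribution is a way around this obstacle that treats all patterns alike. If the shape of a pattern is a large ball, then its set of occurrences, sparse or not, is \textit{determined by} a sparse subset, namely any minimal set of occurrences that covers the same sites. Such minimal sets are called irredundant in graph theory (see \cite{CHM}, and \cite{HMV} for balls of larger radius). Counting sets by encoding them with small subsets is the idea behind sample compression \cite{FW}.

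Section~\ref{Sect:Background} fixes notation and recalls the standard properties of entropy that we use. Section~\ref{Sect:Covering} contains a covering lemma for balls. Theorems~\ref{Thm:Absolute} and~\ref{Thm:Relative} are proved in Section~\ref{Sect:Subshifts}, and Theorem~\ref{Thm:ZeroDim} in Section~\ref{Sect:ZeroDim}.

\section{Background and notation}\label{Sect:Background}

\subsection{Countable amenable groups}

We write $e$ for the identity of $G$ and fix a F{\o}lner sequence $\{F_j\}$. Thus $|BF_j \,\triangle\, F_j|/|F_j| \to 0$, and hence $|BF_j|/|F_j| \to 1$, for every non-empty finite $B \subset G$.

\subsection{Topological and symbolic dynamics}

For a finite alphabet $\A$, the group acts on $\A^G$ by $(\sigma^g x)(z) = x(zg)$. A \textit{$G$-subshift} is a non-empty closed invariant set $X \subset \A^G$. For finite $E \subset G$ and $w \in \A^E$, we put
\[
\LL_E(X) = \{ x|_E : x \in X \}, \qquad [w] = \{ x \in X : x|_E = w \}.
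\]

A clopen subset $U$ of a $G$-system $(X,T)$ defines a continuous equivariant map $\varphi_U : X \to \{0,1\}^G$ by
\[
\varphi_U(x)(g) = \mathbf{1}_U(T^g x).
\]
Its image is a subshift, which we denote by $X_U$.

\subsection{Entropy}

All systems below are zero-dimensional, so entropy can be computed with finite clopen partitions $\PP$. For finite $E \subset G$, let $|\PP_E|$ be the number of non-empty atoms of $\bigvee_{g \in E} (T^g)^{-1}\PP$. Then
\[
h(X) = \sup_{\PP} \, \limsup_j \frac{\log |\PP_{F_j}|}{|F_j|},
\]
and for a subshift this equals $\limsup_j |F_j|^{-1} \log |\LL_{F_j}(X)|$; see \cite[Chapter 9]{KL}. (These upper limits are limits, but we do not need this.) Logarithms are natural.

\subsection{Topological joinings}\label{Sect:Joinings}

Let $\pi : X \to Y$ be a factor map between zero-dimensional systems. Since $X$ is compact and metrizable, it has only countably many clopen subsets. For a family $\U$ of such subsets, let $Z_\U$ be the image of the map
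\[
X \to Y \times \prod_{U \in \U} X_U, \qquad x \mapsto \bigl( \pi(x), (\varphi_U(x))_{U \in \U} \bigr),
\]
with the diagonal action. Projecting to the first coordinate shows that $Z_\U$ is an intermediate factor of $\pi$. It is zero-dimensional. If $Y$ is a subshift and $\U$ is finite, then $Z_\U$ is a subshift over a product alphabet.

We write $f(\U) = h(Z_\U)$. The next lemma restates standard facts in this notation.

\begin{lemma}\label{Lemma:Basic}
The function $f$ has the following properties.
\begin{enumerate}
\item $f(\varnothing) = h(Y)$, and $f(\U) \leq f(\V)$ whenever $\U \subset \V$.
\item $f(\U \cup \{U\}) \leq f(\U) + h(X_U)$.
\item If the maps $\varphi_U$, $U \in \U$, separate the points of $X$, then $f(\U) = h(X)$.
\item If $\U_0 \subset \U_1 \subset \cdots$ have union $\U$, then $f(\U) = \sup_i f(\U_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pulling a partition back through a factor map does not change the numbers $|\PP_E|$. This gives (1), as $Z_\varnothing = Y$ and $Z_\V$ projects onto $Z_\U$. It also gives (4): by compactness, a clopen partition of $Z_\U$ depends on finitely many coordinates, so it is pulled back from some $Z_{\U_i}$. For (2), view $Z_{\U \cup \{U\}}$ as a closed subset of $Z_\U \times X_U$. By compactness, each of its clopen partitions is refined by the restriction of a product $\PP \times \QQ$ of clopen partitions, and $|(\PP \times \QQ)_E| = |\PP_E| \, |\QQ_E|$. In (3), the factor map $X \to Z_\U$ is injective, hence a conjugacy.
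\end{proof}

\section{Covering Lemma}\label{Sect:Covering}

For each integer $n \geq 2$, fix a finite set $K_n \subset G$ with
\[
e \in K_n, \qquad K_n^{-1} = K_n, \qquad |K_n| \geq n.
\]
This is possible because $G$ is infinite. Let $B_n = (K_n)^n$ be the set of products of $n$ elements of $K_n$, and note that $e \in B_n$. The following lemma does not use amenability.

\begin{lemma}\label{Lemma:Covering}
Every finite set $A \subset G$ has a subset $I$ such that
\[
B_n I = B_n A \qquad \text{and} \qquad |I| \leq |B_n A|/n.
\]
\end{lemma}

\begin{proof}
Let $d$ be the distance in the graph on $G$ that joins $g$ to $kg$ for $k \in K_n$, with $d = \infty$ between different components. Then $B_n g$ is the closed ball of radius $n$ about $g$.

Choose $I \subset A$ minimal subject to $B_n I = B_n A$. By minimality, for each $g \in I$ there is a point $p_g$ that lies in the ball about $g$ and in none of the others:
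\begin{equation}\label{Eqn:Private}
d(g,p_g) \leq n < d(g',p_g) \quad \text{for all } g' \in I \setminus \{g\}.
\end{equation}
Consider the ellipses
\[
V_g = \{ z \in G : d(g,z) + d(z,p_g) \leq n \} \subset B_n g, \qquad g \in I.
\]

They are pairwise disjoint. Indeed, if $g \neq g'$ and $z \in V_g \cap V_{g'}$, then \eqref{Eqn:Private} and the triangle inequality would give
\begin{align*}
2n &< d(g,p_{g'}) + d(g',p_g) \\
&\leq d(g,z) + d(z,p_{g'}) + d(g',z) + d(z,p_g) \leq 2n.
\end{align*}

Each of them has at least $n$ points. If $d(g,p_g) \leq n-2$, then $V_g$ contains $K_n g$. Otherwise, a shortest path from $g$ to $p_g$ has at least $n$ vertices, and all of them lie in $V_g$.

Therefore $n|I| \leq \sum_{g \in I} |V_g| \leq |B_n A|$.
\end{proof}

\section{Proofs of Theorems \ref{Thm:Absolute} and \ref{Thm:Relative}}\label{Sect:Subshifts}

All three theorems rest on the following estimate, which is uniform in the subshift, the alphabet, and the pattern.

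\begin{prop}\label{Prop:OnePattern}
If $X$ is a $G$-subshift, $n \geq 2$, and $w \in \LL_{B_n}(X)$, then
\[
h(X_{[w]}) \leq \frac{1 + \log n}{n}.
\]
\end{prop}

\begin{proof}
Write $B = B_n$, fix a non-empty finite set $E \subset G$, and let $N = |BE|$. For $x \in X$, the restriction of $\varphi_{[w]}(x)$ to $E$ is the indicator function of
\[
A(x) = \{ g \in E : x(bg) = w(b) \text{ for all } b \in B \}.
\]
So $|\LL_E(X_{[w]})|$ is the number of distinct sets $A(x)$. To each of these sets assign a subset $I$ as in Lemma~\ref{Lemma:Covering}. Then $I \subset E \subset BE$ and $|I| \leq N/n$.

We claim that this assignment is injective. Suppose that $A(x)$ and $A(x')$ are assigned the same set $I$. For $b \in B$ and $g \in I$, we have $x(bg) = w(b) = x'(bg)$. Thus $x$ and $x'$ agree on $BI$. If $g \in A(x)$, then $Bg \subset BA(x) = BI$, so $x$ and $x'$ agree on $Bg$, and hence $g \in A(x')$. By symmetry $A(x) = A(x')$, as claimed.

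Counting the possible sets $I$, we obtain
\[
|\LL_E(X_{[w]})| \leq \sum_{k \leq N/n} \binom{N}{k}
\leq n^{N/n} \sum_{k=0}^{N} \binom{N}{k} n^{-k}
= n^{N/n} \Bigl( 1 + \frac{1}{n} \Bigr)^{N}.
\]
It follows that $\log |\LL_E(X_{[w]})| \leq |BE| \, (1 + \log n)/n$. Now take $E = F_j$, divide by $|F_j|$, and use $|BF_j|/|F_j| \to 1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm:Absolute} and \ref{Thm:Relative}]
Let $\pi : X \to Y$ be a factor map between subshifts. Given $\epsilon > 0$, choose $n \geq 2$ with $(1 + \log n)/n < \epsilon$. List the elements of $\LL_{B_n}(X)$ as $w_1,\dots,w_M$, and set
\[
\U_m = \{ [w_1],\dots,[w_m] \}, \qquad 0 \leq m \leq M.
\]
Each $Z_{\U_m}$ is a subshift and an intermediate factor of $\pi$. The maps $\varphi_{[w_i]}$ separate the points of $X$, because $x(g) = w_i(e)$ for the unique $i$ with $\varphi_{[w_i]}(x)(g) = 1$. By Lemma~\ref{Lemma:Basic}(1) and (3),
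\[
h(Y) = f(\U_0) \leq f(\U_1) \leq \dots \leq f(\U_M) = h(X).
\]
By Lemma~\ref{Lemma:Basic}(2) and Proposition~\ref{Prop:OnePattern}, consecutive terms differ by less than $\epsilon$. This proves Theorem~\ref{Thm:Relative}, and taking $Y$ to be a point gives Theorem~\ref{Thm:Absolute}.
\end{proof}

\begin{rmk}
In Proposition~\ref{Prop:OnePattern}, it would not suffice for the shape of $w$ to be large. In $X = \{0,1\}^{\mathbb{Z}}$, let $w$ be the zero pattern on $\{0\} \cup \{1,3,\dots,2m-1\}$. If $x$ vanishes at the odd sites, then $w$ occurs at an even site $g$ exactly when $x(g) = 0$. Hence $h(X_{[w]}) \geq \frac{1}{2}\log 2$ for every $m$.
\end{rmk}

\section{Proof of Theorem \ref{Thm:ZeroDim}}\label{Sect:ZeroDim}

We first transfer Proposition~\ref{Prop:OnePattern} to zero-dimensional systems, and then make a greedy choice of clopen sets.

\begin{cor}\label{Cor:Basis}
Let $X$ be a zero-dimensional $G$-system, and let $\epsilon > 0$. The clopen sets $U$ with $h(X_U) < \epsilon$ form a basis for the topology of $X$.
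\end{cor}

\begin{proof}
Let $V$ be a clopen neighborhood of a point $x$, and choose $n \geq 2$ with $(1 + \log n)/n < \epsilon$. Put $w = \varphi_V(x)|_{B_n}$ and $U = \varphi_V^{-1}([w])$, where $[w]$ is the cylinder in $X_V$. Since $w(e) = 1$, we have $x \in U \subset V$. Since $\varphi_U = \varphi_{[w]} \circ \varphi_V$, we have $X_U = (X_V)_{[w]}$, which has entropy less than $\epsilon$ by Proposition~\ref{Prop:OnePattern}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:ZeroDim}]
If $r = h(X)$, then $X$ itself is the required factor. So assume that $h(Y) \leq r < h(X)$. List all clopen subsets of $X$ as $U_1,U_2,\dots$, with repetitions allowed. Starting from $\U_0 = \varnothing$, define
\[
\U_i = \begin{cases}
\U_{i-1} \cup \{U_i\} & \text{if } f(\U_{i-1} \cup \{U_i\}) \leq r, \\
\U_{i-1} & \text{otherwise},
\end{cases}
\]
and let $\U = \bigcup_i \U_i$. Then $f(\U_i) \leq r$ for all $i$, so $f(\U) \leq r$ by Lemma~\ref{Lemma:Basic}(4).

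Suppose that $\epsilon = r - f(\U)$ is positive. Whenever $h(X_{U_i}) < \epsilon$, Lemma~\ref{Lemma:Basic}(1) and (2) give
\[
f(\U_{i-1} \cup \{U_i\}) \leq f(\U) + h(X_{U_i}) < r,
\]
so that $U_i \in \U$. By Corollary~\ref{Cor:Basis}, the family $\U$ contains a basis for the topology, and therefore the maps $\varphi_U$, $U \in \U$, separate points. Lemma~\ref{Lemma:Basic}(3) now gives $f(\U) = h(X) > r$, a contradiction. Thus the zero-dimensional intermediate factor $Z_\U$ has entropy exactly $r$.
\end{proof}

\end{document}
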